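\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\topGro}{\widehat{\fG}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\wty}{\mathsf{wty}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\BVPD}{\mathsf{BVPD}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\Supp}{\mathsf{Supp}}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

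\newcommand{\tile}[1]{\begin{tikzpicture}[x=0.8em,y=0.8em,baseline=0.1em,thick]
\draw (0,0) rectangle (1,1);\draw[blue,rounded corners=2pt] #1;\end{tikzpicture}}
\newcommand{\btile}{\tile{(0,0)}}
\newcommand{\htile}{\tile{(0,.5)--(1,.5)}}
\newcommand{\ptile}{\tile{(0,.5)--(1,.5) (.5,0)--(.5,1)}}
\newcommand{\jtile}{\tile{(0,.5)--(.5,.5)--(.5,1)}}
\newcommand{\rtile}{\tile{(.5,0)--(.5,.5)--(1,.5)}}
\newcommand{\bumptile}{\tile{(0,.5)--(.5,.5)--(.5,1) (.5,0)--(.5,.5)--(1,.5)}}

\title[Inverse fireworks Grothendieck polynomials]{Short proofs for Grothendieck polynomials of inverse fireworks permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou and Yu proved two results on the Grothendieck polynomial of an inverse fireworks permutation. Its top degree component is a sum over bumpless vertical-less pipe dreams, and each monomial of lower degree stays in the support after multiplication by some variable. We give short, self-contained proofs of both. The first follows from tracking left-to-right maxima through a pipe dream. The second follows from comparing one coefficient in a differential identity, which we also prove.
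\end{abstract}

\maketitle

\section{Introduction}
\label{S: Intro}

Let $n$ be a positive integer and let $w\in S_n$. The Grothendieck polynomial $\fG_w(\x)$ of Lascoux and Sch\"utzenberger~\cite{LS} represents the structure sheaf of a Schubert variety in the $K$-theory of the flag variety. Up to signs, it is the generating function of the \definition{pipe dreams} of $w$~\cite{BB,FK} (see Definition~\ref{D: PD}). This paper concerns the following permutations, introduced by Pechenik, Speyer, and Weigandt~\cite{PSW}.

\begin{defn}
Cut a permutation into maximal decreasing runs. It is \definition{fireworks} if the first letters of the runs increase, as in $\mathbf{2}\,\mathbf{5}41\,\mathbf{6}3$. We call $w$ \definition{inverse fireworks} if $w^{-1}$ is fireworks.
\end{defn}

We read a pipe dream as a sequence of sorting steps that turns $12\cdots n$ into $w^{-1}$. This gives two estimates for every $w$. The degree of $\fG_w(\x)$ is at most an explicit number $r(w)$, and any monomial of degree below the major index of $w^{-1}$ can be raised by one variable. The two numbers agree when $w$ is inverse fireworks. We deduce both main results of Chou and Yu~\cite{CY}, using nothing beyond the pipe dream formula.

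\subsection{The formula for Castelnuovo--Mumford polynomials}
The top degree component of $\fG_w(\x)$, taken with positive sign, is the \definition{Castelnuovo--Mumford polynomial} $\topGro_w(\x)$. Every such polynomial is a multiple of one indexed by an inverse fireworks permutation~\cite{PSW}. For these permutations, Chou and Yu expressed $\topGro_w(\x)$ as a sum over bumpless vertical-less pipe dreams, and matched these tilings with the pipe dreams of top degree.

We reprove this as Theorem~\ref{T: BVPD}. The bijection is theirs, as are the ideas of erasing the pipes labeled by left-to-right maxima and counting the rightward steps of the other pipes. Their proof passes through a marked model for all pipe dreams and uses the degree formula of~\cite{PSW}. Ours needs neither, and checks the bijection directly with a single invariant.

\subsection{The conjecture on supports}
Let $\Supp(\fG_w)$ be the set of monomials occurring in $\fG_w(\x)$. M\'esz\'aros, Setiabrata, and St.~Dizier proposed the following.

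\begin{conj}[{\cite[Conjecture 1.2]{MSS}}]
\label{C: main}
If $m\in\Supp(\fG_w)$ and $\deg m<\deg\fG_w$, then $mx_i\in\Supp(\fG_w)$ for some $i$.
\end{conj}

The vexillary case is due to Hafner~\cite{Haf} and the zero-one case to Chen, Fan, and Ye~\cite{CFY}. Chou and Yu settled the inverse fireworks case with an algorithm that repeatedly applies droop moves, after a case analysis showing that a move is available. Recently, Nguyen-Dang and Wang~\cite{NW} obtained the conjecture for all $w$ by realizing normalized homogenized Grothendieck polynomials as volume polynomials of projective varieties.

Our proof of the inverse fireworks case (Theorem~\ref{T: support}) uses no algorithm and no geometry. We extract one coefficient from a differential identity of Pechenik, Speyer, and Weigandt~\cite[Appendix A]{PSW}, which extends an identity for Schubert polynomials~\cite{HPSW}. They prove it with divided differences, and Dennin~\cite[\S7.1]{Den} proves it bijectively. We include a direct proof that adapts Fomin and Stanley's treatment of Macdonald's identity~\cite{FS} to the operators of Fomin and Kirillov~\cite{FK}.

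\begin{rem}
We have not found this application of the identity in the literature. However, \cite{CY} reports that Weigandt has an independent proof of the inverse fireworks case. We have not seen that proof, and it may overlap with ours.
\end{rem}

In~\S\ref{S: Background}, we recall pipe dreams and describe them in terms of sorting. In~\S\ref{S: Estimates}, we prove the two estimates. We derive the formula for $\topGro_w(\x)$ in~\S\ref{S: BVPD} and the result on supports in~\S\ref{S: Support}. The last two sections are independent of each other.

\section{Background}
\label{S: Background}

We write $(i,j)$ for the cell in row $i$ from the top and column $j$ from the left.

\begin{defn}
\label{D: PD}
A \definition{pipe dream} (PD) of size $n$ is a tiling of the $n\times n$ grid with a \definition{cross} $\ptile$ or a \definition{bump} $\bumptile$ in each cell with $i+j\le n$, with $\jtile$ when $i+j=n+1$, and with $\btile$ elsewhere. Pipe $p$ starts on the left side of row $p$ and travels up and to the right. At a cross, the pipe with the larger label leaves through the top and the other leaves through the right. Let $\PD(w)$ be the set of PDs whose labels along the top side spell $w^{-1}$.
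\end{defn}

The set $\PD(w)$ is nonempty~\cite{BB}. Let $\wty(P)$ be the set of cells where $P$ has a cross, and put
\[
G_w(\x)=\sum_{P\in\PD(w)}\ \prod_{(i,j)\in\wty(P)}x_i .
\]
As in~\cite{CY}, we take the formula $\fG_w(\x)=(-1)^{\ell(w)}G_w(-\x)$ of~\cite{FK} as the definition of $\fG_w(\x)$, where $\ell(w)$ counts inversions. Thus $G_w$ has nonnegative coefficients and the same support as $\fG_w$. Its top degree component $\topGro_w(\x)$ is the sum over $\widehat{\PD(w)}$, the set of elements of $\PD(w)$ with the most crosses.

We \definition{sweep} a PD by tracing the pipes through one cell at a time, visiting each cell after its left and lower neighbors. For instance, we may go by rows from the bottom, or by columns from the left. Give the left and top edges of $(i,j)$ position $i+j-1$, and give its bottom and right edges position $i+j$. At each moment, one pipe occupies each of the positions $1,\dots,n$, so the labels form a word. This word starts as $12\cdots n$ and ends as $w^{-1}$. A cross at $(i,j)$ sorts the letters in positions $i+j-1$ and $i+j$ into decreasing order. The other tiles leave the word unchanged.

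\begin{exa}
\label{E: PD}
Let $w=1423$. The following PD has crosses at $(2,1)$, $(1,2)$ and $(1,3)$. They act by $1234\to1324\to1324\to1342=w^{-1}$. Pipe $2$ is drawn in blue.
\[
\begin{tikzpicture}[x=1.4em,y=1.4em,thick,rounded corners]
\draw[step=1,gray,ultra thin] (0,0) grid (4,4);
\foreach \p in {1,2,3,4} \node at (-0.5,4.5-\p) {$\p$};
\foreach \c/\p in {1/1,2/3,3/4,4/2} \node at (\c-0.5,4.5) {$\p$};
\draw[red] (0,3.5)--(0.5,3.5)--(0.5,4);
\draw[red] (0,1.5)--(0.5,1.5)--(0.5,3.5)--(1.5,3.5) (1.5,3.5)--(1.5,4);
\draw[red] (0,0.5)--(0.5,0.5)--(0.5,1.5)--(1.5,1.5)--(1.5,2.5)--(2.5,2.5)--(2.5,4);
\draw[blue] (0,2.5)--(1.5,2.5)--(1.5,3.5) (1.5,3.5)--(3.5,3.5)--(3.5,4);
\end{tikzpicture}
\]
\end{exa}

\begin{rem}
\label{R: size}
Enlarging the grid creates no new PDs of $w$. Suppose a PD of size $N>n$ has final word $w^{-1}(1)\cdots w^{-1}(n)\,(n+1)\cdots N$. The first cross in the sweep with $i+j>n$ would move the letter $i+j$ in front of a smaller letter, and sorting never undoes an inversion. So there is no such cross, and the PD restricts to an element of $\PD(w)$.
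\end{rem}

Finally, for $v\in S_n$ let $\Des(v)=\{k:v(k)>v(k+1)\}$ and $\maj(v)=\sum_{k\in\Des(v)}k$. Let $s_k$ be the transposition of $k$ and $k+1$.

\section{Two Estimates}
\label{S: Estimates}

\subsection{Counting crosses}
Call a letter of a word \definition{covered} if some larger letter precedes it. The uncovered letters are the left-to-right maxima.

\begin{lemma}
\label{L: covered}
After two adjacent letters are sorted into decreasing order, the smaller one is covered. Every other letter is covered if and only if it was covered before.
\end{lemma}
\begin{proof}
The only possible change is that the smaller letter gains a larger predecessor and the larger letter loses a smaller one.
\end{proof}

A pipe of $P\in\PD(w)$ is \definition{covered} if its label is covered in $w^{-1}$. Let $E(P)$ be the set of cells whose right edge is used by a covered pipe. Following~\cite{CY}, put $r(w)=\sum_c(c-1)$, where $c$ runs over the positions of the covered letters of $w^{-1}$.

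\begin{prop}
\label{P: upper}
For every $P\in\PD(w)$, we have $\wty(P)\subseteq E(P)$ and $|E(P)|=r(w)$.
\end{prop}
\begin{proof}
By Lemma~\ref{L: covered}, the label leaving a cross through the right is covered from then on. This gives the inclusion. A pipe ending in column $c$ uses exactly $c-1$ right edges, and no two pipes share an edge. This gives the count.
\end{proof}

\subsection{Differentiating}
Let $\cD=\sum_{i=1}^n(1+x_i)\,\partial/\partial x_i$. Up to signs, the next result is the identity of~\cite[Appendix A]{PSW}.

\begin{prop}
\label{P: derivative}
For every $w\in S_n$, we have
$\displaystyle \cD G_w=\sum_{k\in\Des(w^{-1})}k\,(G_w+G_{s_kw})$.
\end{prop}
\begin{proof}
Take the free $\mathbb{Z}[\x]$-module whose basis is $S_n$, viewed as a set of words. For $1\le k<n$, let $u_k$ be the linear operator, acting on the right, that sorts positions $k$ and $k+1$ into decreasing order. Put $u_n=0$. Then $u_k^2=u_k$, and $u_k$ commutes with $u_l$ when $|k-l|\ge2$. Also $u_ku_{k+1}u_k=u_{k+1}u_ku_{k+1}$, since both sides sort three consecutive letters or both vanish. For $1\le i\le n$, define
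\[
R_i=(1+x_iu_i)(1+x_iu_{i+1})\cdots(1+x_iu_n),\qquad U_i=\sum_{k=i}^{n}(k-i+1)\,u_k .
\]
Sweeping by rows gives
\begin{equation}
\label{EQ: product}
(12\cdots n)\,R_{n-1}\cdots R_1=\sum_{v\in S_n}G_{v^{-1}}\cdot v .
\end{equation}
We apply $\cD$ to operators entrywise, and claim that
\begin{equation}
\label{EQ: row}
\cD R_i=R_iU_i-U_{i+1}R_i\qquad(1\le i<n).
\end{equation}

Fix $i$ and write $h_k=1+x_iu_k$. Let $T_k=h_i\cdots h_{k-1}\,u_k\,h_k\cdots h_n$, so that $T_n=0$. Since $\cD h_k=(1+x_i)u_k=u_kh_k$, we have $\cD R_i=T_i+\cdots+T_{n-1}$. By the relations above, $u_k+u_{k+1}$ commutes with $u_ku_{k+1}$, and hence with
\[
h_kh_{k+1}=1+x_i(u_k+u_{k+1})+x_i^2u_ku_{k+1}.
\]
Inserting $u_k+u_{k+1}$ into $R_i$ just before $h_kh_{k+1}$ yields $T_k+u_{k+1}R_i$. Inserting it just after yields $R_iu_k+T_{k+1}$. Therefore
\[
T_k-T_{k+1}=R_iu_k-u_{k+1}R_i\qquad(i\le k<n).
\]
Multiplying by $k-i+1$ and summing over $k$ proves~\eqref{EQ: row}.

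By~\eqref{EQ: row} and $U_n=0$, the Leibniz rule telescopes to
\[
\cD(R_{n-1}\cdots R_1)=R_{n-1}\cdots R_1\,U_1 .
\]
So~\eqref{EQ: product} gives $\sum_v(\cD G_{v^{-1}})\cdot v=\sum_v\sum_{k<n}k\,G_{v^{-1}}\cdot vu_k$. Now compare the coefficients of $w^{-1}$. We have $vu_k=w^{-1}$ exactly when $k\in\Des(w^{-1})$ and $v^{-1}\in\{w,s_kw\}$.
\end{proof}

Write $G_w=\sum_\gamma c_\gamma\x^\gamma$ and $|\gamma|=\gamma_1+\cdots+\gamma_n$, and let $e_i$ be the $i$th unit vector.

\begin{cor}
\label{C: inequality}
For every $w\in S_n$ and $\gamma\in\mathbb{Z}_{\ge0}^n$, we have
\begin{equation}
\label{EQ: inequality}
\sum_{i=1}^n(\gamma_i+1)\,c_{\gamma+e_i}\ \ge\ \bigl(\maj(w^{-1})-|\gamma|\bigr)\,c_\gamma .
\end{equation}
\end{cor}
\begin{proof}
The coefficient of $\x^\gamma$ in $\cD G_w$ is $|\gamma|c_\gamma+\sum_i(\gamma_i+1)c_{\gamma+e_i}$. By Proposition~\ref{P: derivative} it is at least $\maj(w^{-1})c_\gamma$, because each $G_{s_kw}$ has nonnegative coefficients.
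\end{proof}

Together, the two estimates recover the inverse fireworks case of the degree formula of~\cite{PSW}.

\begin{cor}
\label{C: degree}
If $w$ is inverse fireworks, then $\deg\fG_w=\maj(w^{-1})=r(w)$, and
\[
\widehat{\PD(w)}=\{P\in\PD(w):\wty(P)=E(P)\}.
\]
\end{cor}
\begin{proof}
The uncovered letters of $w^{-1}$ are exactly the first letters of its decreasing runs. So the covered letters occupy the positions $k+1$ with $k\in\Des(w^{-1})$, and $r(w)=\maj(w^{-1})$. If $\x^\gamma$ is a top degree monomial of $G_w$, the left side of~\eqref{EQ: inequality} vanishes, so $|\gamma|\ge\maj(w^{-1})$. Both claims now follow from Proposition~\ref{P: upper}.
\end{proof}

\section{Bumpless Vertical-less Pipe Dreams}
\label{S: BVPD}

In this section, $w$ is inverse fireworks.

\subsection{Stating the formula}

\begin{defn}[\cite{CY}]
A \definition{bumpless vertical-less pipe dream} (BVPD) is a tiling of the $n\times(n-1)$ grid by
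\[
\btile,\qquad\htile,\qquad\ptile,\qquad\jtile,\qquad\rtile
\]
in which all pipes run from the left side to the top side. Pipes are labeled and traced as in Definition~\ref{D: PD}. A BVPD belongs to $\BVPD(w)$ if pipe $w^{-1}(c)$ ends in column $c-1$ whenever $w^{-1}(c)$ does not begin a decreasing run of $w^{-1}$, and there are no other pipes. Let $\wty(B)$ be the set of cells where $B$ has $\htile$, $\ptile$ or $\jtile$.
\end{defn}

\begin{thm}[{\cite[Theorems 4.3 and 4.4]{CY}}]
\label{T: BVPD}
For inverse fireworks $w$, there is a bijection between $\widehat{\PD(w)}$ and $\BVPD(w)$ that preserves $\wty(\cdot)$. Consequently,
\[
\topGro_w(\x)=\sum_{B\in\BVPD(w)}\ \prod_{(i,j)\in\wty(B)}x_i .
\]
\end{thm}

\begin{exa}
For $w=1423$, there are two BVPDs, shown without their blank rows.
\[
\begin{tikzpicture}[x=1.4em,y=1.4em,thick,rounded corners]
\draw[step=1,gray,ultra thin] (0,0) grid (3,2);
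\draw[blue] (0,0.5)--(0.5,0.5)--(0.5,1.5)--(2.5,1.5)--(2.5,2);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[x=1.4em,y=1.4em,thick,rounded corners]
\draw[step=1,gray,ultra thin] (0,0) grid (3,2);
\draw[blue] (0,0.5)--(1.5,0.5)--(1.5,1.5)--(2.5,1.5)--(2.5,2);
\end{tikzpicture}
\]
Hence $\topGro_w(\x)=x_1^2x_2+x_1x_2^2$. The left one comes from the PD in Example~\ref{E: PD} by keeping the blue pipe and deleting the first column.
\end{exa}

\subsection{Proof of Theorem~\ref{T: BVPD}}
For $B\in\BVPD(w)$, form $B^+$ by adding a column on the left and extending each pipe straight across it. The pipes of $B^+$ are labeled by the covered letters of $w^{-1}$, and pipe $w^{-1}(c)$ ends in column $c$. The tiles $\htile$, $\ptile$, $\jtile$ are those that use their left edge. So $\wty(B)$ is the set of cells of $B^+$ whose right edge is used.

\begin{proof}
Take $P\in\widehat{\PD(w)}$ and erase its uncovered pipes. We show that the result is $B^+$ for some $B\in\BVPD(w)$. By Corollary~\ref{C: degree}, the pipe leaving a tile through the right is covered if and only if the tile is a cross. So each cross becomes $\ptile$, $\htile$ or $\rtile$, and every other tile becomes $\jtile$ or $\btile$.

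Next, suppose a pipe of $P$ leaves a cell of column $1$ through the top. It passes straight through any cross that it meets in this column, since it comes from a lower row and so has the larger label. Thus it either turns right at a bump or ends as $w^{-1}(1)$. In both cases it is uncovered. So the covered pipes run straight across column $1$, and they form some $B^+$. Moreover $\wty(B)=E(P)=\wty(P)$. In particular, $P\mapsto B$ is injective.

For surjectivity, take $B\in\BVPD(w)$. Let $P$ be the PD of size $2n$ with $\wty(P)=\wty(B)$, and pad $B^+$ with blank tiles. Sweep $P$ by columns. We claim that the following holds from the end of column $1$ onward.
\begin{quote}
In the visited cells, the pipes of $B^+$ take the same routes in $P$ as in $B^+$. Their labels are exactly the covered letters of the current word.
\end{quote}
There is a cross at $(i,1)$ exactly when $B^+$ has a pipe $i$. Pipe $i$ is the smaller pipe at this cross, so it goes straight. By Lemma~\ref{L: covered}, the claim holds after column $1$. Now consider the tile of $B^+$ in the next cell to be visited.
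\begin{itemize}
\item If it is $\btile$ or $\jtile$, then $P$ has no cross there. The routes agree.
\item If it is $\ptile$, then $P$ has a cross, traced by the same rule. Both letters are covered.
\item If it is $\htile$ or $\rtile$, then $P$ has a cross, acting on a covered letter $b$ and an adjacent uncovered letter $a$. Some letter larger than $b$ precedes $b$. That letter is $a$ or precedes $a$, so $a>b$. Hence pipe $b$ leaves through the right, as it does in $B^+$.
\end{itemize}
In each case, a letter leaving a cross through the right was already covered. By Lemma~\ref{L: covered}, the set of covered letters does not change, which proves the claim.

The final word therefore has the same covered letters, in the same positions, as $w^{-1}(1)\cdots w^{-1}(n)\,(n+1)\cdots(2n)$. Uncovered letters always appear in increasing order, so the two words are equal. By Remark~\ref{R: size}, we may regard $P$ as an element of $\PD(w)$. Its covered pipes form $B^+$, so $E(P)=\wty(B)=\wty(P)$. By Corollary~\ref{C: degree}, $P$ lies in $\widehat{\PD(w)}$, and it maps to $B$.
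\end{proof}

\section{Conjecture~\ref{C: main} for Inverse Fireworks Permutations}
\label{S: Support}

\begin{thm}[{\cite[\S5]{CY}}]
\label{T: support}
Let $w$ be inverse fireworks. If $m\in\Supp(\fG_w)$ and $\deg m<\deg\fG_w$, then $mx_i\in\Supp(\fG_w)$ for some $i$.
\end{thm}
\begin{proof}
Write $m=\x^\gamma$. Then $c_\gamma>0$, and $|\gamma|<\maj(w^{-1})$ by Corollary~\ref{C: degree}. So the right side of~\eqref{EQ: inequality} is positive, and hence $c_{\gamma+e_i}>0$ for some $i$.
\end{proof}

\begin{exa}
For $w=1423$, we have $\Des(w^{-1})=\{3\}$ and $G_w=x_1^2+x_1x_2+x_2^2+x_1^2x_2+x_1x_2^2$. Proposition~\ref{P: derivative} reads
\[
\cD G_w=3G_w+3(x_1+x_2+x_1x_2).
\]
At $m=x_1^2$, inequality~\eqref{EQ: inequality} is an equality. Both sides equal $1$, and the left side comes from $mx_2$.
\end{exa}

\begin{rem}
Inequality~\eqref{EQ: inequality} says more than Theorem~\ref{T: support}, since it bounds from below a weighted sum of the coefficients of the monomials $mx_i$. It also holds for every $w$, so it proves Conjecture~\ref{C: main} for all monomials of degree less than $\maj(w^{-1})$. It does not give the full theorem of~\cite{NW}, because $\deg\fG_w$ can exceed $\maj(w^{-1})$ when $w$ is not inverse fireworks.
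\end{rem}

\end{document}
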